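# Minimal separators determine the treewidth complexity of bounded block deletion

Claude

*Autonomous unpublished manuscript*

## Abstract

Bonnet, Brettell, Kwon and Marx studied deleting vertices from a graph of treewidth $w$ so that every remaining block has at most $d$ vertices and belongs to a class $\mathcal P$. For block-hereditary chordal classes they gave a $2^{O(wd^2)}k^2n$ algorithm. For the other block-hereditary classes they gave a lower bound under ETH.

We classify all classes, with no heredity assumption. For fixed $d$, the problem is solvable in time $2^{O(w)}n$ if every minimal separator of every allowed block is biconnected. Otherwise the optimal dependence is $2^{\Theta(w\log w)}$, unless FPT = W[1]. The upper bound answers their open question. We also improve their running time to $2^{O(wd\min(d,w))}n$, and to $d^{O(w)}n$ for the class of all chordal graphs. For large $w$, the dependence on $d$ in both bounds is optimal. Analogous results hold for components.

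## 1. Introduction

Graphs are finite and simple, and $|H|$ is the number of vertices of $H$. A nonempty graph is *biconnected* if it is connected and has no cut vertex; this includes $K_1$ and $K_2$. A *block* is a maximal biconnected subgraph. It is *nontrivial* if it has an edge.

Fix a graph class $\mathcal P$. The input is an $n$-vertex graph $G$ of treewidth at most $w$, and integers $d$ and $k$. We assume $d,w\ge2$.

- In **Block**$(\mathcal P)$, the *allowed* graphs are the biconnected members of $\mathcal P$ with at most $d$ vertices. A graph is *valid* if all its blocks are allowed.
- In **Comp**$(\mathcal P)$, the allowed graphs are the connected members of $\mathcal P$ with at most $d$ vertices. A graph is valid if all its components are allowed.

Both problems ask whether deleting at most $k$ vertices makes $G$ valid. We write $\mathcal F$ for the family of allowed graphs.

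### Previous results

Bonnet, Brettell, Kwon and Marx [7] assume that $\mathcal P$ is polynomial-time recognizable and closed under biconnected induced subgraphs (under all induced subgraphs for Comp). They prove two statements.

- If all members of $\mathcal P$ are chordal, the problem is solvable in time $2^{O(wd^2)}k^2n$.
- If $C_d\in\mathcal P$ and $d\ge4$, the Exponential Time Hypothesis (ETH) excludes time $2^{o(w\log w)}n^{O(1)}$.

They ask whether the lower bound is tight. To our knowledge, these are still the best general results.

Some special and related cases are settled. Baste, Sau and Thilikos [3] give time $2^{O(w\log w)}n$ for deletion to any fixed minor-closed class. Włodarczyk [13] solves Chordal Vertex Deletion, which has no size bound, in time $2^{O(w)}n$. Esmer and Marx [8] treat the packing of non-induced copies of a fixed graph.

Two preprints from October 2026 report that ETH is false; see the account in [10]. The negative half of the dichotomy in [7] therefore needs another foundation. Our lower bounds assume only FPT ≠ W[1].

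### New results

A *minimal separator* of a connected graph $Q$ is a set $S$ such that $Q-S$ has at least two components with neighbourhood exactly $S$. These components are called *full*.

**Definition.** For Block, a biconnected graph is *twistable* if some minimal separator does not induce a biconnected graph. For Comp, a connected graph is *twistable* if some minimal separator does not induce a connected graph.

Each theorem below holds for both problems.

**Theorem 1 (complete dichotomy).** Fix any class $\mathcal P$ and any $d$.

- (a) If no allowed graph is twistable, the problem is solvable in time $2^{O(w)}n$.
- (b) Otherwise it is solvable in time $2^{O(w\log w)}n$, and not in time $2^{o(w\log w)}n^{O(1)}$ unless FPT = W[1].

**Theorem 2 (algorithms).** Let $\mathcal P$ be polynomial-time recognizable, let $d$ be part of the input, and put $m=\min(d,w)$. The problem is solvable deterministically, even with nonnegative vertex weights, in time

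- (a) $2^{O(w\log w+wdm)}n$ in all cases;
- (b) $2^{O(wdm)}n$ if no allowed graph is twistable;
- (c) $d^{O(w)}n$ if $\mathcal P$ is the class of all chordal graphs.

**Theorem 3 (dependence on $d$).** Assume FPT ≠ W[1]. Below, $f$ ranges over computable functions.

- (a) Some hereditary, polynomial-time recognizable class of chordal graphs admits no $f(d)\,2^{o(d^2)\cdot w}n^{O(1)}$ algorithm.
- (b) The class of all chordal graphs admits no $f(d)\,2^{o(\log d)\cdot w}n^{O(1)}$ algorithm.

Arithmetic on weights has unit cost. The lower bounds hold without weights, and for pathwidth. In them, $o(\cdot)$ is effective: it means division by a computable, nondecreasing, unbounded function. We do not claim that Theorem 2(b) is optimal when $d$ is much larger than $w$.

Minimal separators of chordal graphs are cliques, and cycles of length at least four are twistable. So Theorem 1 contains the dichotomy of [7]. Without heredity, however, chordality is not the dividing line.

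- **Planar triangulations are never twistable.** If $S$ is a minimal separator of a plane triangulation $Q$, distinct components of $Q-S$ lie in distinct faces of $Q[S]$. Thus a cycle of $Q[S]$ separates two full components, and this cycle must span $S$. For example, allowing the blocks $K_1$, $K_2$ and the octahedron gives a single-exponential problem.
- **The two problems can differ.** The minimal separators of the wheel with four rim vertices are three-vertex paths. If this wheel is the only allowed graph, Comp falls under Theorem 1(a) and Block under Theorem 1(b).

### Sources of ideas

The graph $\Gamma_1$ below is essentially the auxiliary graph of [7]. Lemmas 4 and 6 are graph versions of the Mayer–Vietoris argument and of unicoherence in topology. We use rank-based pruning [5, 9] and compressed partial solutions (compare [4, 13]).

The reductions use the layered layout of [11], selectors built from complete joins as in [7], and permutations between two parts of a separator as in [8]. It is known that subexponential algorithms for unrestricted CNF-SAT imply FPT = W[1]; see [10], and see [12] for other running-time lower bounds under this assumption.

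## 2. Blocks across a separation

In Sections 2 and 3, "twistable" and "valid" refer to Block unless stated otherwise.

Let $c(H)$ be the number of components of $H$, and $b(H)$ its number of nontrivial blocks. Let $\mathcal C(H)$ be its cycle space over $\mathbb F_2$, which has dimension $|E(H)|-|H|+c(H)$. We use the standard identity

$$\sum_{B\text{ block of }H}(|B|-1)=|H|-c(H).\tag{1}$$

A *separation* of $H$ is a pair $(L,R)$ of induced subgraphs whose union, including edges, is $H$. Put $M=L\cap R$. For a graph parameter $\varphi$, write

$$\delta\varphi=\varphi(H)+\varphi(M)-\varphi(L)-\varphi(R).$$

Define two bipartite multigraphs.

- The nodes of $\Gamma_1$ are the components of $L$ on one side and those of $R$ on the other. Each component of $M$ is an edge joining the two nodes that contain it.
- $\Gamma_2$ is defined in the same way from the nontrivial blocks of $L$, $R$ and $M$.

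Parallel edges count as a cycle. The separation is *acyclic* if both $\Gamma_1$ and $\Gamma_2$ are forests.

**Lemma 4.** The following are equivalent: $\Gamma_1$ is a forest; $\delta c=0$; $\mathcal C(H)=\mathcal C(L)+\mathcal C(R)$.

*Proof.* The graph $\Gamma_1$ has $c(M)$ edges, $c(L)+c(R)$ nodes and $c(H)$ components. Its cycle space therefore has dimension $\delta c$.

The operator $\delta$ vanishes on the numbers of vertices and edges, and $\mathcal C(L)\cap\mathcal C(R)=\mathcal C(M)$. Hence
$$\delta c=\dim\mathcal C(H)-\dim(\mathcal C(L)+\mathcal C(R)).\qquad∎$$

For a subtree $T$ of $\Gamma_2$, its *amalgam* is obtained by taking disjoint copies of its nodes and identifying the two copies of each edge $Z$. The nodes form a tree decomposition of the amalgam. In it, the two ends of $Z$ intersect exactly in $Z$.

**Lemma 5.** Suppose $\Gamma_1$ is a forest. Then the components of $\Gamma_2$ correspond bijectively to the nontrivial blocks of $H$, each block being the union of the nodes of its component. If $\Gamma_2$ is also a forest, the natural map from the amalgam of each component to its block is an isomorphism.

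*Proof.* An edge of $H$ that lies in both a left and a right node lies in a block of $M$ joining them. So the components of $\Gamma_2$ partition $E(H)$ into classes. Each class forms a biconnected graph, because the union of two biconnected graphs sharing an edge is biconnected.

Every cycle of $L$ or $R$ lies in one class. By Lemma 4, any cycle $C$ of $H$ is a sum of such cycles. Its intersection with a class thus has all degrees even, so it is empty or all of $C$. Hence every cycle lies in one class, and the classes are the blocks.

Now suppose $\Gamma_2$ is a forest. If the amalgam of a component $T$ has $a_T$ vertices, then
$$a_T-1=\sum_{K\in V(T)}(|K|-1)-\sum_{Z\in E(T)}(|Z|-1).$$
Sum over $T$, apply (1) to $L$, $R$ and $M$, and use $\delta c=0$. This gives
$$\sum_T(a_T-1)=|H|-c(H)=\sum_B(|B|-1).$$
Each natural map is surjective on vertices and edges. The equality forces each to be injective. ∎

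**Lemma 6.** Let $Q$ be a connected graph whose minimal separators all induce connected graphs. Then $\Gamma_1$ is a forest for every separation of $Q$.

*Proof.* Suppose an edge $Z$ of $\Gamma_1$ lies on a cycle. Since $Z$ is a component of $M$, its neighbourhood avoids $M$. Thus $N(Z)$ splits into $N_L\subseteq V(L)\setminus V(R)$ and $N_R\subseteq V(R)\setminus V(L)$, with no edge between them.

The left end of $Z$ contains a second edge of the cycle. It therefore contains a path avoiding $Z$ from $N_L$ to that component of $M$. The same holds on the right. All other nodes of the cycle avoid $Z$. So $Q-Z$ contains a path from $N_L$ to $N_R$.

The interior of a shortest such path is nonempty and lies in a component $D$ of $Q-N[Z]$. Put $S=N(D)\subseteq N(Z)$. Both $D$ and the component of $Q-S$ containing $Z$ are full, so $S$ is a minimal separator. It meets both $N_L$ and $N_R$, so it is disconnected. This is a contradiction. ∎

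**Lemma 7.** If no block of $H$ is twistable, every separation of $H$ is acyclic.

*Proof.* Let $Q$ be a block with at least three vertices, and let $v\in V(Q)$. We first check that Lemma 6 applies to $Q-v$. Let $S$ be a minimal separator of $Q-v$, with full components $A$ and $B$. If $v$ has neighbours in both, then $S\cup\{v\}$ is a minimal separator of $Q$. Otherwise $S$ is one. That separator of $Q$ is biconnected, so in both cases $S$ is connected.

Every cycle of $H$ lies in a block. Apply Lemmas 6 and 4 to the separations induced on the graphs $Q$ and $Q-v$. We obtain $\mathcal C(H)=\mathcal C(L)+\mathcal C(R)$, and the same equality after deleting any one vertex. So $\delta c=0$ for $(L,R)$ and for every $(L-v,R-v)$. In particular, $\Gamma_1$ is a forest.

A vertex $v$ of a graph $J$ lies in exactly $c(J-v)-c(J)+1$ nontrivial blocks. Summing and using (1), we get for every subgraph $J$ of $H$
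$$b(J)=c(J)+\sum_{v\in V(H)}\bigl(c(J-v)-c(J)\bigr).$$
Consequently $\delta b=0$.

The graph $\Gamma_2$ has $b(M)$ edges and $b(L)+b(R)$ nodes. By Lemma 5 it has $b(H)$ components. Its cycle space thus has dimension $\delta b=0$. ∎

## 3. Algorithms

For Theorem 2(a,b), remove from $\mathcal F$ all graphs of treewidth greater than $m$. They cannot occur in $G$. Membership in $\mathcal F$ is then testable in time $d^{O(m)}$, since treewidth at most $m$ can be tested in that time [1]. Every valid graph now has treewidth at most $m$. For part (c) we leave $\mathcal F$ unchanged.

Let $M$ be a graph with vertex set $X$. An *$M$-graph* is a graph containing $M$ as an induced subgraph. For $M$-graphs $L$ and $R$, let $L\oplus R$ be their disjoint union with the copies of $M$ identified. Call $L$ and $L'$ *equivalent* if, for every $R$, the graph $L\oplus R$ is valid exactly when $L'\oplus R$ is.

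### 3.1 Compression and encoding

**Lemma 8.** Given an $M$-graph $L$, we can do one of the following in polynomial time, using membership tests for $\mathcal F$:

- correctly report that no $L\oplus R$ is valid;
- find an equivalent $M$-graph with $O(d|X|)$ vertices and no isolated vertex outside $X$.

*Proof.* Reject if a block of $L$ has more than $d$ vertices. Consider the incidence forest between the vertices and the nontrivial blocks of $L$. Mark each $x\in X$, and also one nontrivial block containing $x$ if there is one. Let $T$ consist of the marked nodes and all paths between them.

Suppose a cycle of $L\oplus R$ uses an edge of $L$ but is not contained in $L$. Then this edge lies on a path of $L$ between two vertices of $X$, so its block is in $T$. Hence every nontrivial block outside $T$ is a block of every $L\oplus R$. So is every isolated vertex outside $X$.

Test all these blocks, and reject if one is not allowed. Otherwise retain only $X$ and the blocks in $T$. This preserves $M$ and, by the marking, creates no isolated vertex. The result is equivalent to $L$.

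Call a node of $T$ *special* if it is marked or has degree at least three. There are $O(|X|)$ special nodes, and the other nodes form $O(|X|)$ paths. The blocks on one such path form a chain $v_0,B_1,v_1,\dots,B_s,v_s$. In any $L\oplus R$, this chain attaches to the rest only at $v_0$ and $v_s$. If the rest joins these two vertices, the whole chain lies in one block. Otherwise each $B_i$ is a block.

Suppose the chain has more than $2d$ vertices. The first case is then invalid, so we reject unless every $B_i$ is allowed. Take the least $j$ with $|B_1\cup\dots\cup B_j|>d$. Then $2\le j<s$, and this union has at most $2d$ vertices. Remove the part of the chain between $v_j$ and $v_s$, and identify these two vertices.

The first case is still invalid. In the second case we have only removed allowed blocks. Since $j\ge2$, the graph $M$ is unchanged. So this step preserves equivalence. Applying it to every long chain leaves $O(d|X|)$ vertices. ∎

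We use the algorithm of [6]. On an $N$-vertex graph it runs in time $2^{O(m)}N$, and either finds a tree decomposition of width at most $5m+4$ or reports that the treewidth exceeds $m$.

**Lemma 9.** Given an $N$-vertex graph and a list of $t$ distinguished vertices, in time $2^{O(m)}N^{O(1)}$ we can either report that its treewidth exceeds $m$, or encode it in $O(Nm+t\log N)$ bits. An isomorphic copy, with the list, can be decoded in polynomial time.

*Proof.* Find a decomposition of width at most $5m+4$, and root it at a new empty bag. By contracting and subdividing tree edges, arrange that every other bag has exactly one vertex absent from its parent. There are then $N+1$ nodes.

Record the tree in $O(N)$ bits, and order each bag by first appearance. At each node, record which vertices of the parent bag are retained and which are adjacent to the new vertex. This takes $O(m)$ bits per node and records every edge. Finally, record the positions of the distinguished vertices. ∎

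### 3.2 The dynamic program and Theorem 2(a)

Compute a nice tree decomposition of $G$ with width at most $5w+4$, with $O(wn)$ nodes, and with empty root and leaf bags. Let $\beta_t$ be the bag at $t$, and $V_t$ the union of the bags in its subtree.

For $X\subseteq\beta_t$, put $M=G[X]$. A *partial solution* is a set $U\subseteq V_t$ with $U\cap\beta_t=X$. Its cost is the weight of $V_t\setminus(\beta_t\cup U)$.

A table for $(t,X)$ is a list of $M$-graphs with costs. It is *correct* if, for every $M$-graph $R$, the following two minima agree:

- the least cost of an entry $L$ with $L\oplus R$ valid;
- the least cost of a partial solution $U$ with $G[U]\oplus R$ valid.

A leaf table holds the empty graph at cost zero. The other tables are built as follows.

- **Introduce $v$.** If $v\notin X$, copy the child's table. Otherwise add $v$, with its edges to $X$, to each entry for $X\setminus\{v\}$.
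- **Forget $v$.** Take the entries for $X\cup\{v\}$, with $v$ removed from the boundary. Add the entries for $X$, with costs increased by the weight of $v$.
- **Join.** Take $L_1\oplus L_2$ for all pairs of entries of the two children, adding costs.

These steps preserve correctness because $R$ is arbitrary. For a retained vertex $v$ that is introduced or forgotten, apply the child's invariant with $v$ regarded as a vertex of $R$. At a join, apply the first child's invariant to $G[U_2]\oplus R$, where $U_2$ is a partial solution of the second child. Then apply the second child's invariant to $L_1\oplus R$. At the root, taking $R$ empty gives the optimum.

After each step, compress all entries by Lemma 8 and discard those rejected. It remains to keep the tables small.

For Theorem 2(a), encode each entry by Lemma 9, with $X$ distinguished. Discard entries reported to have treewidth greater than $m$, and keep one cheapest entry per code. Codes have length
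$$O(wdm+w\log(wd))=O(wdm+w\log w).$$
There are $2^{O(w)}n$ tables, and a join at most squares the table size before pruning. This proves Theorem 2(a) for Block.

### 3.3 Pruning with certificates

Now suppose no allowed graph is twistable. Fix $M$. We may assume its blocks have at most $d$ vertices, since otherwise the table is empty.

A *certificate system* consists of a finite set $\Sigma$ and two tests, which say when an $M$-graph accepts $\sigma\in\Sigma$ as a left side and as a right side. We require:

> (★) If $(L,R)$ is acyclic, then all nontrivial blocks of $L\oplus R$ are allowed if and only if both sides accept some common $\sigma\in\Sigma$.

**Lemma 10.** A correct table of compressed entries can be reduced to a correct subtable with at most $|\Sigma|\,8^{|X|}$ entries. This takes one test per entry and certificate, plus time polynomial in the table size, $|\Sigma|$ and $2^{|X|}$.

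*Proof.* Let $E$ be the disjoint union of the set of components of $M$ and the set of its nontrivial blocks. Then $|E|\le2|X|$.

For an $M$-graph $L$, let $W(L)\subseteq\mathbb F_2^E$ be the subspace of those subsets of $E$ that contain

- an even number of components of $M$ from each component of $L$, and
- an even number of nontrivial blocks of $M$ from each nontrivial block of $L$.

Then $W(L)\cap W(R)$ is the cycle space of the disjoint union of $\Gamma_1$ and $\Gamma_2$.

Let $u(L)$ be the exterior product of a basis of $W(L)$. It lies in the exterior algebra of $\mathbb F_2^E$, which has dimension at most $4^{|X|}$. Its coordinates are minors of a basis matrix. We have
$$(L,R)\text{ is acyclic}\iff W(L)\cap W(R)=0\iff u(L)\wedge u(R)\ne0.$$

For each $\sigma\in\Sigma$ and $I\subseteq X$, consider the entries that accept $\sigma$ as a left side and whose set of isolated vertices is $I$. Scan this group by increasing cost. Keep an entry if its vector $u(L)$ is independent of those already kept in the group. The new table is the union over all groups.

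Suppose $L\oplus R$ is valid for an original entry $L$. By Lemma 7 the pair is acyclic, so both sides accept some $\sigma$. In the corresponding group, $u(L)$ is a sum of vectors of kept entries of no greater cost. One of these entries, say $L'$, has $u(L')\wedge u(R)\ne0$.

By (★), all nontrivial blocks of $L'\oplus R$ are allowed. Its isolated vertices are those of $L\oplus R$. Hence it is valid. ∎

### 3.4 Proof of Theorem 2(b)

For each nontrivial block $Z$ of $M$, we construct a list $\Lambda_Z$ of $Z$-graphs with at most $d$ vertices. Up to isomorphism fixing $Z$ pointwise, it contains every such graph of treewidth at most $m$.

Since $|Z|\le\min(d,5w+5)=O(m)$, Lemma 9 encodes these graphs in $O(dm)$ bits. Decoding all strings of that length produces $\Lambda_Z$ in time $2^{O(dm)}$.

A certificate gives each $Z$ a direction, left to right or right to left, and a graph $A_Z\in\Lambda_Z$. Thus $|\Sigma|=2^{O(wdm)}$.

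Let $K$ be a nontrivial block of one side. Each $Z\subseteq K$ either enters or leaves $K$. Form $K^+$ by gluing to $K$ a fresh copy of $A_Z$ along each entering $Z$. The side accepts if every $K$ satisfies one of the following:

- exactly one $Z$ leaves $K$, and $K^+\cong A_Z$ by an isomorphism fixing $Z$ pointwise;
- no $Z$ leaves $K$, and $K^+\in\mathcal F$.

Isomorphism of vertex-coloured graphs is decidable in quasipolynomial time [2]. So each test takes time $2^{O(wdm)}$.

We verify (★). Suppose both sides accept. Each tree of $\Gamma_2$ has all outdegrees at most one, so it is directed towards a unique sink. By induction from the leaves, $K^+$ is isomorphic, fixing $K$, to the amalgam of the subtree rooted at $K$. At the sink, Lemma 5 identifies this amalgam with the block of $L\oplus R$. That block is therefore allowed.

Conversely, suppose all nontrivial blocks are allowed. Direct each tree towards an arbitrary root. The amalgam of the subtree below an edge $Z$ is a subgraph of an allowed block, so it has a copy $A_Z$ in $\Lambda_Z$. Both sides accept this certificate.

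Pruning by Lemma 10 now gives total time $2^{O(wdm)}n$. ∎

### 3.5 Proof of Theorem 2(c)

A *perfect elimination ordering* is a vertex ordering in which the later neighbours of each vertex form a clique. A graph is chordal exactly when it has one.

A certificate now gives each nontrivial block $Z$ of $M$:

- a direction and an integer $\ell_Z\in\{0,\dots,d\}$;
- a linear order $<_Z$ on $V(Z)$;
- for each $x\in V(Z)$, a further direction, called the *$x$-direction* of $Z$.

Since $|Z|\le d$ and $\sum_Z|Z|\le2|X|$, there are $d^{O(w)}$ certificates. A side accepts if each of its nontrivial blocks $K$ satisfies three conditions.

1. At most one $Z$ leaves $K$. Put $s=|K|+\sum_{Z'\text{ entering }K}\ell_{Z'}$. If $Z$ leaves, then $s=|Z|+\ell_Z$. If none leaves, then $s\le d$.
2. For each $x\in V(K)$, at most one $Z$ containing $x$ leaves $K$ in its $x$-direction.
3. $K$ has a perfect elimination ordering that extends $<_Z$ for every $Z\subseteq K$ and has the following property. Whenever $Z$ leaves $K$ in its $x$-direction, all neighbours of $x$ in $K-Z$ precede $x$.

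Condition 3 only adds precedence constraints, so it can be tested greedily in polynomial time. Repeatedly remove a simplicial vertex whose required predecessors have all been removed. This is safe because moving such a vertex to the front of a feasible ordering keeps it feasible.

We verify (★). By the induction of Section 3.4, condition 1 can be met on both sides exactly when all blocks have at most $d$ vertices. Now consider one block $B$, viewed as the amalgam of a tree $T$.

Suppose conditions 2 and 3 hold. The orderings of adjacent nodes agree on their intersection. They can therefore be merged along $T$ into one ordering of $B$. The nodes containing a vertex $x$ form a subtree, which the $x$-directions orient towards a unique sink $K_x$. If $Z$ leads from $K$ to $K'$ in this subtree, the later neighbours of $x$ in $K$ lie in $Z$, and hence in $K'$. So all later neighbours of $x$ lie in $K_x$, where they form a clique. Thus $B$ is chordal.

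Conversely, take a perfect elimination ordering of $B$, and restrict it to every node and edge of $T$. Each vertex $x$ forms a clique with its later neighbours, and this clique lies in some node $K_x$. Point all $x$-directions in $T$ towards $K_x$. Condition 2 holds. If $Z$ leaves $K$ in its $x$-direction, then $V(K)\cap V(K_x)\subseteq V(Z)$, which gives condition 3.

Lemma 10 gives total time $d^{O(w)}n$. ∎

### 3.6 Components

The *cone* over a graph is obtained by adding a universal vertex. Given an instance of Comp$(\mathcal P)$, take the cone over $G$. Give its new vertex $z$ a weight greater than the total weight of $G$.

Let $\mathcal P'$ consist of $K_1$ and the cones over connected members of $\mathcal P$. Solve Block$(\mathcal P')$ with parameters $d+1$ and $w+1$. An optimum retains $z$, and its nontrivial blocks are the cones over the retained components. A cone determines its base up to isomorphism, so the reduction is exact.

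The minimal separators of the cone over a connected graph $Q$ are the sets $S\cup\{z\}$, where $S$ is a minimal separator of $Q$. Such a set is biconnected exactly when $S$ is connected. So the two notions of twistability correspond. For part (c), take $\mathcal P'$ to be all chordal graphs instead.

This completes Theorem 2. It also gives the upper bounds of Theorem 1, since $\mathcal F$ is finite for fixed $d$.

## 4. Lower bounds

We treat Block and Comp together. Here $\mathcal F$ is again the full family of allowed graphs.

### 4.1 Choice systems

A *choice system* is a graph whose vertices are partitioned into *fixed* vertices and *options*. An option is a named, possibly empty, vertex set. The options are grouped into *selectors*, and all options of one selector have the same size. Some pairs of options from different selectors are declared to *conflict*.

A *good choice* picks one option from each selector, with no conflict, so that the picked options and the fixed vertices induce a valid graph.

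**Lemma 11.** Suppose some $Q\in\mathcal F$ has at least two vertices. There is a graph $D$ on $O(d^2)$ vertices with the following property. Given a choice system, add a private copy of $D$ to each option. Completely join any two options that conflict or share a selector. Let $k$ be the total size of all but one option of each selector. The resulting instance is positive exactly when a good choice exists.

*Proof.* For Comp, let $D$ be $d$ disjoint copies of $Q$. For Block, let $D$ have two components, each made of $d$ copies of $Q$ sharing one vertex. In both cases $D$ is valid and $|D|>d$. So a good choice gives a solution.

Conversely, consider a selector whose enlarged options have size $p>d$. Suppose a valid induced subgraph retains at least $p$ of its vertices, from more than one option. These vertices induce a connected graph, which is a contradiction for Comp.

For Block, they induce a biconnected graph unless they consist of one vertex $v$ and at least $p-1$ vertices of a single other option. In that case, one component of that option's copy of $D$ survives. Together with $v$, it forms a biconnected graph on more than $d$ vertices. Again we have a contradiction.

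Thus each selector retains at most $p$ vertices, with equality only if it retains one whole option. The budget forces equality everywhere, and forces all fixed vertices to be retained. Two conflicting options would form a biconnected graph on more than $d$ vertices. The retained options are therefore a good choice. ∎

Options below are empty unless their vertices are specified.

### 4.2 The common skeleton

Take a CNF formula with $N$ variables and clauses of any length. Split the variables into $g$ groups of at most $a$ variables, and put $q=2^a$. Let each value in $[q]$ represent an assignment to a group, so that every assignment is represented.

For each clause $t$ and each $i\in[g]$, create a *value selector* $V_{t,i}$ with $q$ options. Also create a *flag selector* with options *before*, *here* and *after*. Omit *after* when $i=1$, and *before* when $i=g$. Add two kinds of conflict:

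- *before* at $i$ conflicts with *after* at $i+1$;
- *here* at $i$ conflicts with each value of $V_{t,i}$ that makes no literal of clause $t$ true.

Any conflict-free choice uses *here* somewhere. So the values $F_t\in[q]^g$ picked for clause $t$ extend to the flags exactly when they satisfy that clause. It remains to force $F_t=F_{t+1}$ while keeping the width small.

We apply this to the usual encoding of Clique. To find a $\kappa$-clique in a $\nu$-vertex graph, write its vertices in binary, using
$$N=\kappa\lceil\log_2\nu\rceil\tag{2}$$
variables. For each pair of positions and each pair of bit strings that does not name an edge, add a clause forbidding that pair. The formula has polynomial size. Clique is W[1]-complete with parameter $\kappa$.

### 4.3 Twisting a separator

Fix $\mathcal F$, and let $Q$ be a **largest** twistable member. Choose a minimal separator $S$ witnessing this. We can partition $S=U\cup W\cup C$ so that $U$ and $W$ are nonempty and have no edge between them. Here $|C|\le1$ for Block, and $C=\varnothing$ for Comp.

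Let $A$ be a full component of $Q-S$. Put $B=V(Q)\setminus(S\cup A)$, and let $B_0\subseteq B$ be another full component.

Take copies $U_1,\dots,U_h$ of $U$ and $W_1,\dots,W_h$ of $W$, all attached as in $Q$ to a single copy of $C$. For permutations $\pi,\pi'$ of $[h]$, form $Q(\pi,\pi')$ as follows. For each $i$, attach a copy of $A$ to $U_i\cup W_{\pi(i)}\cup C$, and a copy of $B$ to $U_i\cup W_{\pi'(i)}\cup C$, both as in $Q$.

**Lemma 12.** $Q(\pi,\pi')$ is valid if and only if $\pi=\pi'$.

*Proof.* If $\pi=\pi'$, the graph consists of $h$ copies of $Q$ sharing only $C$, so it is valid.

Otherwise, the union of the two matchings $\pi,\pi'$ contains a cycle of length $2\ell\ge4$. Let $Q'$ consist of $C$ and the copies of $U,W,A,B$ along this cycle. It attaches to the rest only through $C$, and $|Q'|>|Q|$.

Call the copies of $A$ and $B_0$ in $Q'$ *beads*. They are connected and are arranged in a ring. Two consecutive beads are both adjacent to every vertex of the copy of $U$ or $W$ between them. Every bead is adjacent to the vertex of $C$, if there is one. Every vertex in a copy of $A$ or $B$ reaches that copy's attachments. So $Q'$ is connected.

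For Block, we check that $Q'$ is biconnected. Delete a vertex $x$. This breaks the ring in at most one place. Hence the beads avoiding $x$ lie in one component, together with all remaining vertices of $C$ and of the copies of $U$ and $W$. Since $Q$ is biconnected and $|S|\ge2$, every vertex $y$ in a copy of $A$ or $B$ has two paths through that copy to its attachments, sharing only $y$. If $y\ne x$, one of them avoids $x$. So $Q'-x$ is connected.

Thus $Q'$ is a block, or respectively a component, of $Q(\pi,\pi')$.

Finally, let $S'$ be the neighbourhood of one copy of $A$ in $Q'$. This copy is a full component of $Q'-S'$. All other beads lie in a second component. That component is also full, because it contains the two neighbouring beads. So $S'$ is a minimal separator of $Q'$ inducing $Q[S]$.

Hence $Q'$ is twistable and larger than $Q$. It follows that $Q'\notin\mathcal F$. ∎

### 4.4 Proof of the lower bound in Theorem 1(b)

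**Proposition 13.** If the fixed family $\mathcal F$ has a twistable member, CNF-SAT with $N$ variables reduces in polynomial time to instances of pathwidth $O(N/\log N)$.

*Proof.* Let $a$ be least with $a4^a\ge N$. Put $q=2^a$, $g=q^2$ and $h=2q^2$. Then $h=\Theta(N/\log N)$. Build the skeleton. Between clauses $t$ and $t+1$, add a separate *channel* with three parts.

*Two ends.* The fixed vertices are $C,U_1,\dots,U_h,W_1,\dots,W_h$. The left end has a selector for each row $i\in[h]$. Its option $j\in[h]$ is a copy of $A$ attached to $U_i\cup W_j\cup C$. The right end is the same with $B$ in place of $A$. A choice defines maps $\pi,\pi':[h]\to[h]$.

*Forcing permutations.* At each end, add selectors $y_{ij}$ with options $0$ and $1$, for $i,j\in[h]$. Option $j$ of row $i$ conflicts with $y_{ij}=0$. For $i>1$, it also conflicts with $y_{i-1,j}=1$, and $y_{i-1,j}=1$ conflicts with $y_{ij}=0$. These conflicts can be avoided exactly when no $j$ is used twice.

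*Reading values.* Partition $[h]$ into $2q$ *slots* of size $q$. Each slot $s$ has a selector, shared by both ends, that picks a label $\lambda(s)\in[q]$. At each end and for each $i\le g$, add a selector whose options are the $2q^2$ pairs $(s,v)$ of a slot and a value. Option $(s,v)$ conflicts with

- the options $j\notin s$ of row $i$ at that end;
- the labels of $s$ other than $v$;
- the values other than $v$ of $V_{t,i}$ at the left end, or of $V_{t+1,i}$ at the right end.

Thus $F_t(i)$ is the label of the slot containing $\pi(i)$, and $F_{t+1}(i)$ is the label of the slot containing $\pi'(i)$.

In a good choice, Lemma 12 gives $\pi=\pi'$ in every channel. So all $F_t$ are equal, and they satisfy the formula.

Conversely, let $F\in[q]^g$ satisfy the formula. If a value $v$ occurs $n_v$ times in $F$, give it $\lceil n_v/q\rceil$ slots. This uses at most $g/q+q=2q$ slots. Map the rows $i\le g$ injectively into slots labelled $F(i)$, and extend this map to a permutation. Using it at both ends of every channel gives a good choice.

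Apply Lemma 11. For each clause $t$ in order, and each $i=1,\dots,h$, form a bag containing:

- the fixed vertices and slot selectors of the at most two channels next to $t$;
- all selectors with row index $i-1$ or $i$ that belong to clause $t$ or to a channel end facing it.

These bags form a path decomposition. Each contains $O(h)$ fixed vertices and $O(h)$ options of constant size. ∎

Suppose there is an algorithm with running time $2^{O(w\log w/\alpha(w))}n^{O(1)}$, where $\alpha$ is computable, nondecreasing and unbounded. Apply Proposition 13 to the Clique formula, taking $w=\Theta(N/\log N)$. By (2), the running time is
$$2^{O(\kappa\log\nu/\alpha(w))}\,\nu^{O(1)}.$$
If $\alpha(w)\ge\kappa$, this is polynomial. Otherwise $w$, and hence $\nu$, is bounded by a computable function of $\kappa$. So Clique is in FPT. This completes Theorem 1. ∎

### 4.5 Proof of Theorem 3

An *$a$-bit link* is a choice system with at most four fixed vertices and two selectors. Each selector has $2^a$ numbered options, and a choice is good exactly when the two numbers agree.

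**Lemma 14.** Suppose that for every sufficiently large $d$ we can compute an $a(d)$-bit link for $(\mathcal P,d)$, and that $K_2\in\mathcal P$. Then an $f(d)\,2^{o(a(d))\cdot w}n^{O(1)}$ algorithm implies FPT = W[1].

*Proof.* Build the skeleton with $g=\lceil N/a(d)\rceil$. Put a separate link between $V_{t,i}$ and $V_{t+1,i}$, with conflicts forcing each selector of the link to agree with its value selector. Apply Lemma 11.

Use a bag for each $(t,i)$, as before. It contains the at most $8g$ fixed vertices of the links next to clause $t$, and the selectors in rows $i-1$ and $i$ that belong to or face that clause. So we may take $w=8g+f_1(d)$, and the instance has size at most $f_1(d)$ times a polynomial in the formula size, for a computable $f_1$.

Write the algorithm's exponent as $O(w\,a(d)/\alpha(d))$. Given a Clique instance, compute a sufficiently large $d$ with $\alpha(d)\ge\kappa$. By (2), the total time is
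$$f_2(\kappa)\,2^{O(N/\kappa)}\nu^{O(1)}=f_2(\kappa)\,\nu^{O(1)}$$
for a computable $f_2$. ∎

**Part (b).** Put $a=\lfloor\log_2(d-1)\rfloor$ and $q=2^a$. Fix two disjoint edges $e$ and $e'$. Number the options $0,\dots,q-1$. Every option is an independent set, and each of its vertices is adjacent to both ends of one of the two edges.

- Left option $i$ has $i$ vertices on $e$ and $q-1-i$ vertices on $e'$.
- Right option $j$ has $d-2-j$ vertices on $e$ and $d-1-q+j$ vertices on $e'$.

The options of each selector have equal size. A choice gives two disjoint biconnected chordal graphs, of sizes $d+i-j$ and $d+j-i$. It is good exactly when $i=j$. Lemma 14 proves part (b).

**Part (a).** We need a hereditary class that tests equality of $\Omega(d^2)$ bits.

For $r\ge2$ and $x\in\{0,1\}^{r\times r}$, define a connected split graph $S_x$. Its clique is $\{c_j,c'_j:j\in[r]\}$, and its independent set is $\{p,p'\}\cup\{v_i,v'_i:i\in[r]\}$. The edges between them are

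- $pc_j$ and $p'c'_j$ for all $j$;
- $v'_ic_j$ and $v_ic'_j$ for $j\le i$;
- $v_ic_j$ whenever $x_{ij}=1$.

The positions of $p$ and $p'$ determine all vertex names. Their neighbourhoods are the two halves of the clique. Among the remaining vertices, the $v_i$ are those with a neighbour in $N(p')$. The indices follow by counting neighbours in the two patterns defined by $j\le i$.

So each isomorphism class contains at most $(4r+2)^2$ of the graphs $S_x$. We can also list, in polynomial time, all $x$ for which a given graph is isomorphic to $S_x$.

Form $G_{x,y}$ from disjoint copies of $S_x$ and $S_y$ and a vertex $z$ adjacent to all their vertices. Attach a *tail*: a path of length $r$ from $z$ to a new vertex $u$, and two further paths of length two from $u$. This graph is chordal and has $9r+9$ vertices.

A *spider* is a claw with every edge subdivided once. Let $\rho(H)$ be the least distance in $H$ between a vertex of a triangle and the centre of an induced spider, or $\infty$ if there is no such pair. It is computable in polynomial time and does not decrease on passing to an induced subgraph.

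The only spider centre in $G_{x,y}$ is $u$:

- A centre in $S_x$ or $S_y$ would have two legs avoiding $z$. They would form an induced five-vertex path in a split graph, which is impossible.
- An induced leg from $z$ must begin along the tail, so $z$ has at most one leg.
- All other vertices except $u$ have degree at most two.

Hence $\rho(G_{x,y})=r$.

Let $\mathcal P_0$ consist of the chordal graphs $H$ with $|H|<9\rho(H)+9$, together with all graphs isomorphic to some $G_{x,x}$. This class is hereditary, because a proper induced subgraph $H'$ of a member $H$ satisfies
$$|H'|<|H|\le9\rho(H)+9\le9\rho(H')+9.$$
It is polynomial-time recognizable: to recognize $G_{x,x}$, try each vertex as $z$ and use the listing procedure above.

In $G_{x,y}$, the vertex $z$ is the unique triangle vertex nearest to $u$. The graphs $S_x$ and $S_y$ are the components of $G_{x,y}-z$ that contain triangles. Consequently
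$$G_{x,y}\in\mathcal P_0\iff S_x\cong S_y.$$

Let $\mathcal P^*$ consist of $\mathcal P_0$ and the cones over its members. It is again hereditary, chordal and polynomial-time recognizable. Since $G_{x,y}$ has no universal vertex, it belongs to $\mathcal P^*$ exactly when $S_x\cong S_y$. The same is true of its cone, because $\mathcal P_0$ is hereditary and a cone determines its base.

For large $d$, put $r=\lfloor(d-10)/9\rfloor$. Choose $2^a$ pairwise nonisomorphic graphs $S_x$, where
$$a=\lfloor r^2-2\log_2(4r+2)\rfloor=\Theta(d^2).$$

For Comp, fix $z$. The left options are the chosen graphs, each with a copy of the tail. The right options are the chosen graphs alone. All are attached to $z$ as in $G_{x,y}$. For Block, add a second fixed vertex adjacent to everything in this system.

A choice gives $G_{x,y}$, or respectively its biconnected cone, with at most $d$ vertices. It is good exactly when $x=y$. This is an $a$-bit link, so Lemma 14 proves part (a). ∎
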